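\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}

\title[The sharp rotation threshold]{The sharp rotation threshold for global
regularity of the forced Navier--Stokes equations on rectangular three-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
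Babin, Mahalov and Nicolaenko proved that fast enough rotation makes the
three-dimensional Navier--Stokes equations globally regular in every periodic
box. We determine how fast it must be. Let $M$ bound the datum in $H^s$ and the
force in $L^2_tH^{s-1}$ on unit time intervals. For $1/2<s<3/5$, the least
rotation rate that guarantees global regularity is comparable to
$M^{4/(2s-1)}$. The same law holds for all $1/2<s\le1$ if the energy norm of the
data is at most a specified power of $M$; at $s=1$ the sharp rate is $M^4$. No
arithmetic condition is imposed on the periods. The explicit sufficient rate
previously available was exponential in a power of $M$ and required rational
squared aspect ratios. The upper bound comes from a near-resonant convolution
estimate, which gains almost a quarter of a derivative over the two-dimensional
one, and from a cubic correction of a weighted enstrophy. The lower bound is
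deduced from the recent construction of Navier--Stokes singularities with smooth
forcing. No lower bound is claimed for the unforced equation.
\end{abstract}
\maketitle
\tableofcontents

\section{The rotating equation and the main results}
A fluid observed in a rotating frame is subject to the Coriolis force. This
force is perpendicular to the velocity and leaves the energy balance unchanged.
It does, however, turn each Fourier mode that varies along the axis into an
inertial wave. When the rotation is fast, the phases of these waves weaken the
transfer of energy to small scales. In a periodic box the waves cannot escape,
and resonant triads continue to interact at every rotation
rate~\cite{Waleffe}. Babin, Mahalov and Nicolaenko showed that large data
nevertheless give global strong solutions once the rate exceeds a finite
threshold~\cite{BMN99}.

Their theorem leaves the size of that threshold open. The problem now has two
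sides, because the nonrotating equation has singular solutions driven by smooth
forces~\cite{OpenAI,LeiRen}. How does the least rotation rate that excludes
singularities grow with the size of the data?

Fix $\T=\prod_{j=1}^3\R/2\pi\ell_j\Z$ with normalized measure. The numbers
$\ell_j>0$ are arbitrary, and units are chosen so that $\max_j\ell_j=1$ and the
viscosity is one. Put $\Lambda=\prod_j\ell_j^{-1}\Z$ and
\[
 u(x)=\sum_{k\in\Lambda\setminus\{0\}}\widehat u_ke^{ik\cdot x},\qquad
 \norm u_\sigma^2=\sum_{k\ne0}|k|^{2\sigma}|\widehat u_k|^2 .
\]
With $\PP$ the orthogonal projection onto mean-zero divergence-free fields, the
equation is
\begin{equation}\label{eq:main}
 \partial_tu+\PP((u\cdot\nabla)u)+\Omega\,\PP(e_3\times u)=\Delta u+f,
 \qquad u(0)=u_0 .
\end{equation}
The fields $u_0$ and $f(t)$ are real and lie in the range of $\PP$. We measure
them by
\[
 [u_0,f]_\sigma^2=\norm{u_0}_\sigma^2
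   +\sup_{t\ge0}\int_t^{t+1}\norm{f}_{\sigma-1}^2 .
\]
The norm $[u_0,f]_0$ is the one that enters the energy inequality, and it is at
most $[u_0,f]_s$ for $s\ge0$. For $1/2<s\le1$, a \emph{strong solution} on
$[0,T)$ is a solution in $C([0,T);H^s)\cap L^2_{\rm loc}([0,T);H^{s+1})$.

Define the \emph{critical rate} $\Omega_s(M,E)$ as the infimum of all
$\Omega_0\ge0$ such that \eqref{eq:main} has a global strong solution whenever
\[
 |\Omega|\ge\Omega_0,\qquad [u_0,f]_s\le M,\qquad [u_0,f]_0\le E .
\]
The last condition is redundant when $E=M$, and we then write $\Omega_s(M)$.

\begin{theorem}[Sharp rotation threshold]\label{thm:sharp}
Let $\T$ be any rectangular torus.
\begin{enumerate}
\item[(a)] If $1/2<s<3/5$, there are $c,C,M_0>0$ such that
\[
 cM^{4/(2s-1)}\le\Omega_s(M)\le CM^{4/(2s-1)}\qquad(M\ge M_0).
\]
\item[(b)] If $1/2<s\le1$ and $0\le\beta<1/(10s-5)$, there are $c,C,M_0>0$ such
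that
\[
 cM^{4/(2s-1)}\le\Omega_s(M,E)\le CM^{4/(2s-1)}
 \qquad(M\ge M_0,\ 1\le E\le M^\beta).
\]
\end{enumerate}
The constants depend only on $\T$, $s$ and $\beta$.
\end{theorem}

The two sides of Theorem~\ref{thm:sharp} come from separate statements. The
first applies to all values of $M$ and $E$.

\begin{theorem}[Sufficient rotation rate]\label{thm:upper}
Let $1/2<s\le1$ and $\gamma>20$. There is $C=C(\T,s,\gamma)$ with the following
property. If $[u_0,f]_s\le M$, $[u_0,f]_0\le E$ and
\begin{equation}\label{eq:rate}
 |\Omega|\ge\cR:=C\bigl(1+M^{4/(2s-1)}+E^\gamma\bigr),
\end{equation}
then \eqref{eq:main} has a unique global strong solution, and
\[
 \sup_{t\ge0}\norm{u(t)}_s^2+\sup_{t\ge0}\int_t^{t+1}\norm u_{s+1}^2
 \le\cR^{3/5}.
\]
\end{theorem}

\begin{theorem}[Singularities at a prescribed rate]\label{thm:lower}
There is $C=C(\T)$ such that, for each $\Omega\ge C$, there are smooth $u_0$ and
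$f$ with
\[
 [u_0,f]_\sigma\le C\,\Omega^{(2\sigma-1)/4}\qquad(0\le\sigma\le1)
\]
for which the strong solution of \eqref{eq:main} has lifespan at most
$1/\Omega$.
\end{theorem}

Theorem~\ref{thm:upper} contains most of the work, and its proof uses only
classical tools. Theorem~\ref{thm:lower} is a short deduction from the forced
blowup theorem of the 2026 preprint~\cite{OpenAI}, which we quote as
Theorem~\ref{thm:external}. That result is used only for the lower bounds.

\subsection{New ingredients and plan of the proof}
The guiding idea is taken from Li, Li and Sun~\cite{LiLiSun}, who obtain a
polynomial sufficient threshold for a fluid with odd viscosity on the cubic
torus. They prove a resonant estimate that beats the two-dimensional one by a
power, control near resonances at all frequencies, and apply corrected energies
to the original solution. This avoids the exponential cost of comparing the
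solution with a resonant limit system. Their dispersion relation is $k_3|k|$,
and their counting is tied to that relation and to the integer lattice. The
Coriolis relation $k_3/|k|$ has order zero, and we allow irrational periods.
We also need an exact exponent. Two new ingredients meet these requirements.

The first is Proposition~\ref{prop:near}. It bounds the convolution of three
waves of wavenumber at most $N$, restricted to triads whose phase is at most
$\delta$, by
\[
 K(N,\delta)=N^{3/4+\varepsilon}+N^{3/2}\delta^{2/5}.
\]
The unrestricted bound is $N^{3/2}$, and the two-dimensional bound is $N$. The
first term of $K$ makes the resonant interactions subcritical with respect to
the kinetic energy. The second term is scale invariant, so nothing is lost at
the wavenumber $|\Omega|^{1/2}$, where viscosity takes over from rotation. These
two terms produce $E^\gamma$ and $M^{4/(2s-1)}$, respectively, in
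\eqref{eq:rate}. The proof follows a wave packet only until it has crossed the
box horizontally, and so it does not see the arithmetic of the periods.

The second is the functional of Section~\ref{sec:energy}. It is an enstrophy
below a cutoff wavenumber and an $H^s$ norm above it. The vertical component of
the vertically averaged flow behaves as a passive scalar, whose gradient can
grow at any rotation rate. We give that component a smaller weight. After a
cubic correction, a single differential inequality controls the whole solution.

\subsection{Earlier rotation thresholds}
Global regularity was proved for generic periods in~\cite{BMN97} and for all
periods in~\cite{BMN99}. Gallagher~\cite{Gallagher} developed the filtering
method for parabolic equations, and \cite[Theorem~6.2]{CDGG} treats $H^{1/2}$
data with a threshold that depends on the datum itself. Kishimoto and
Yoneda~\cite[Theorem~1.3]{KY} give the best explicit periodic threshold that we
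know in the literature. For $f=0$, $s=1$ and rational squared aspect ratios, it
is $M\exp(CM^C)$. On those boxes their count of exact resonances is stronger
than what Proposition~\ref{prop:near} gives, and it yields polynomial bounds for
the solution, even with fractional dissipation. Cheng and Sakellaris~\cite{CS}
count near resonances on every box and obtain estimates of two-dimensional
strength. These lead to exponential solution bounds.

On $\R^3$, Iwabuchi and Takada~\cite{IT} proved that
$\norm{u_0}_{\dot H^s}\le c|\Omega|^{(2s-1)/4}$ suffices when $f=0$ and
$1/2<s<3/4$. Koh, Lee and Takada~\cite{KLTa} extended the range to $s<9/10$.
Those proofs rely on waves escaping to infinity. Theorem~\ref{thm:sharp} shows
that the same exponent governs a periodic box, despite its resonances and its
nonoscillating modes, and that with forcing it cannot be improved.

\subsection{Sources of the techniques}
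Estimating waves on a compact domain over times too short for recurrence is the
method of Burq, G\'erard and Tzvetkov~\cite{BGT}. The Hessian of the Coriolis
phase was used on $\R^3$ in~\cite{KLTb}. A two-regime multiplier combined with
correction terms is the pattern of the $I$-method~\cite{CKSTT}. The vanishing of
resonant interactions between one nonoscillating mode and two waves is
classical~\cite{Waleffe,BMN97}; Lemma~\ref{lem:coef}(c) is a quantitative form
of it, with an odd-viscous counterpart in~\cite{LiLiSun}. Cao, Chi and
Nie~\cite{CCN} insert a compactly supported singular solution into a smooth
nonrotating flow. Section~\ref{sec:lower} uses a similar insertion.

\subsection{Units and the scope of sharpness}
For viscosity $\nu$ and longest period $2\pi\ell$, apply the theorems to
$\ell u/\nu$, $\ell^3f/\nu^2$ and $\Omega\ell^2/\nu$ in the variables $x/\ell$
and $\nu t/\ell^2$. Sharpness refers to full balls of data and time-dependent
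forces. For $3/5\le s\le1$ and no separate restriction on $E$, we obtain only
$cM^{4/(2s-1)}\le\Omega_s(M)\le C_\gamma M^\gamma$ for large $M$ and every
$\gamma>20$.

\section{Notation and two convolution bounds}
Write $k=(k_h,k_3)$ and call $k_3$ the \emph{height} of $k$. Every nonzero
coordinate of a point of $\Lambda$ has modulus at least one. A mode is
\emph{slow} if its height is zero and \emph{fast} otherwise. Let $\Pi_F$ project
onto the fast modes, and let $\Pi_h$ project onto the modes of height $h$.

The letters $L,L',N$ denote numbers in $\{1,2,4,\dots\}$. Let
\[
 A_N=\{k\in\Lambda:N/2\le|k|<2N\},
\]
and let $P_N$ be the Fourier projection onto $A_N$. Each nonzero $k$ lies in two
of these annuli. An unlabelled norm is an $L^2$ or $\ell^2$ norm, and
$\br\tau=1+|\tau|$. We fix $1/2<s\le1$ and $0<\varepsilon\le1/10$. Constants
implied by $\lesssim$ depend only on $\T$, $s$ and $\varepsilon$.

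\begin{lemma}[Spatial and planar convolution]\label{lem:conv}
Let $\alpha^1,\alpha^2,\alpha^3$ be nonnegative sequences on $\Lambda$, one of
which is supported in $|k|<2L$. Then
\[
 \sum_{k+l+n=0}\alpha^1_k\alpha^2_l\alpha^3_n
 \lesssim L^p\norm{\alpha^1}\norm{\alpha^2}\norm{\alpha^3}
\]
with $p=3/2$. If any one of the three is supported at a single height, the bound
holds with $p=1$.
\end{lemma}
\begin{proof}
The ball contains $O(L^3)$ lattice points, so Cauchy--Schwarz and Young's
inequality give the first bound. In the second case only one vertical variable
is free. Apply Cauchy--Schwarz in that variable. Each sequence is then replaced
by its vertical $\ell^2$ norm, and a planar convolution remains. One of its
factors is supported on $O(L^2)$ points.
\end{proof}

\section{Inertial waves and the
\texorpdfstring{$\Omega$}{Omega}-uniform local theory}
For $k\ne0$, choose an orthonormal basis $\mathsf h_\pm(k)$ of the complex plane
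$k^\perp$ with $ik\times\mathsf h_\pm(k)=\pm|k|\mathsf h_\pm(k)$. A \emph{mode}
is a pair $j=(k,\pm)$. Put
\[
 \psi_j=\mathsf h_\pm(k)e^{ik\cdot x},\qquad \lambda_j=\pm|k|,\qquad
 \omega_j=k_3/\lambda_j .
\]
Then $\curl\psi_j=\lambda_j\psi_j$. For $w\in k^\perp$, the projection of
$e_3\times w$ onto $k^\perp$ is $k_3|k|^{-2}k\times w$. Hence
$\PP(e_3\times\psi_j)=-i\omega_j\psi_j$. Writing $u=\sum_ju_j\psi_j$, we may
express \eqref{eq:main} as
\begin{equation}\label{eq:modes}
 u_j'=i\Omega\omega_ju_j+G_j,\qquad
 G=\Delta u-B+f,\qquad B=\PP((u\cdot\nabla)u).
\end{equation}

\begin{lemma}[Local theory and kinetic energy]\label{lem:local}
If $[u_0,f]_s<\infty$, there is a unique maximal strong solution on an interval
$[0,T^*)$. If $T^*<\infty$, then $\norm{u(t)}_s$ is unbounded as $t\to T^*$.
Smooth $u_0$ and $f$ give a solution that is smooth on $[0,T^*)$. If
$[u_0,f]_0\le E$, then
\begin{equation}\label{eq:kinetic}
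 \norm{u(t)}^2\le2E^2,\qquad \int_I\norm u_1^2\le3E^2
\end{equation}
for all $t<T^*$ and all intervals $I\subset[0,T^*)$ of length at most one.
\end{lemma}
\begin{proof}
This is the Fujita--Kato theory~\cite{FK,CDGG}; the Coriolis term is skew in
every $H^\sigma$ and does not affect it. The product law gives
$\norm{\PP((y\cdot\nabla)w)}_{s-1}\lesssim\norm y_s\norm w_{3/2}$. In the space
$X_T=C([0,T];H^s)\cap L^2(0,T;H^{s+1})$, interpolation gives
$\norm w_{L^2H^{3/2}}\lesssim T^{(2s-1)/4}\norm w_{X_T}$. The Duhamel map is
therefore a contraction for a time depending only on $[u_0,f]_s$. This proves
existence, uniqueness and the continuation criterion. Since
$u\in L^2_{\rm loc}L^\infty$, higher regularity persists by the inequality
$(\norm u_r^2)'+\norm u_{r+1}^2
\le C_r(\norm u_{L^\infty}^2\norm u_r^2+\norm f_{r-1}^2)$.

Finally, $(\norm u^2)'+\norm u_1^2\le\norm f_{-1}^2$ and $\norm u\le\norm u_1$.
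Summing over unit intervals gives $\norm{u(t)}^2\le E^2/(1-e^{-1})$. Integration
over $I$ then gives the second bound in \eqref{eq:kinetic}.
\end{proof}

\section{Near resonances and the quarter-derivative gain}\label{sec:near}
Let $\omega(k)=k_3/|k|$, and let $S(t)$ be the scalar Fourier multiplier
$e^{it\omega(k)}$. Recall that
\[
 K(N,\delta)=N^{3/4+\varepsilon}+N^{3/2}\delta^{2/5}.
\]

\subsection{Dispersion on one anisotropic block}
The Hessian of $\omega$ degenerates on the vertical axis and on the horizontal
plane. Rescaling $k_h$ and $k_3$ separately removes both degeneracies.

\begin{lemma}[Block estimate]\label{lem:block}
Let $R,H\ge1$ and put $X=\max(R,H)$, $V=R^2H$ and $\kappa=V/X^3$. Suppose that
$\widehat g$ is supported where $R\le|k_h|<2R$ and $H\le k_3<2H$. Then, for
every $T>0$,
\[
 \frac1T\int_{-T}^T\norm{S(t)g}_{L^4}^2\dd t
 \lesssim\Bigl(X^{3/2}+\frac V{1+\kappa T}\Bigr)^{1/2}\norm g^2 .
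\]
\end{lemma}
\begin{proof}
\emph{Step 1 (the rescaled phase).}
Write $k=(R\xi,H\zeta)$ with $1/2\le|\xi|,\zeta\le3$. Put $q=|k|/X$ and
$\mu=\min(R,H)/X$. Up to an additive constant,
$\omega(k)=\kappa\varphi(\xi,\zeta)$, where
\begin{align*}
 \varphi&=\zeta/q,& q^2&=|\xi|^2+\mu^2\zeta^2 &&\text{if }H\le R,\\
 \varphi&=-|\xi|^2/(q(q+\zeta)),& q^2&=\mu^2|\xi|^2+\zeta^2 &&\text{if }H>R.
\end{align*}
Both expressions are smooth in $(\xi,\zeta,\mu)$ for $0\le\mu\le1$. With
$r=|k_h|$ and $z=k_3$, differentiation gives
\[
 \frac{\omega_r}r=-\frac z{|k|^3},\quad
 \omega_{rr}=\frac{z(2r^2-z^2)}{|k|^5},\quad
 \omega_{rz}=\frac{r(2z^2-r^2)}{|k|^5},\quad
 \omega_{zz}=-\frac{3r^2z}{|k|^5}.
\]
Thus
$\det\nabla^2\omega=(\omega_r/r)(\omega_{rr}\omega_{zz}-\omega_{rz}^2)
=r^2z/|k|^9$. After rescaling,
\begin{equation}\label{eq:hess}
 \det\nabla^2_{\xi,\zeta}\varphi=\frac{|\xi|^2\zeta}{q^9},\qquad
 \det\nabla^2_\xi\varphi=-\frac{\zeta^2(2|\xi|^2-\mu^2\zeta^2)}{q^8},
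\end{equation}
where the second formula is for $H\le R$. The first determinant is bounded away
from zero in all cases. So is the second when $H\le R/8$.

\emph{Step 2 (the kernel).}
For a compact family of smooth phases $\varphi$ in $d$ variables, with
nondegenerate Hessians on the support of a fixed $a\in C_c^\infty$, one has
\begin{equation}\label{eq:stationary}
 \Bigl|\int a(p)e^{i\tau\varphi(p)+iy\cdot p}\dd p\Bigr|
 \lesssim\br\tau^{-d/2}\bigl(1+|y|/\br\tau\bigr)^{-10}.
\end{equation}
For $|y|\le C\br\tau$ this is the stationary phase
bound~\cite[Chapter~VIII]{Stein}. For larger $|y|$ the gradient of the phase is
comparable to $|y|$, and one integrates by parts.

Choose a smooth $0\le\chi\le1$ that is supported in $[1/2,3]$ and equals one on
$[1,2]$. Put $\tau=\kappa t$ and
\[
 \mathcal K_t(x)=\sum_{k\in\Lambda}\chi(|k_h|/R)^2\chi(k_3/H)^2
   e^{ik\cdot x+it\omega(k)} .
\]
By Poisson summation, $\mathcal K_t$ is a constant multiple of $V$ times a sum
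of integrals of the form \eqref{eq:stationary} with $d=3$. The vector $y$ runs
over a translated lattice with spacings comparable to $R,R,H$. The decaying
factors in \eqref{eq:stationary} sum to
$O((1+\br\tau/R)^2(1+\br\tau/H))$. Therefore
\begin{equation}\label{eq:kernel3}
 \norm{\mathcal K_t}_{L^\infty}\lesssim V\br\tau^{-3/2}+R^2\br\tau^{-1/2}
 \qquad(|\tau|\le R).
\end{equation}
If $H\le R/8$, we may instead use $d=2$ at each of the $O(H)$ heights. This
gives
\begin{equation}\label{eq:kernel2}
 \norm{\mathcal K_t}_{L^\infty}\lesssim V\br\tau^{-1}\qquad(|\tau|\le R).
\end{equation}

\emph{Step 3 (the time average).}
Convolution with $\mathcal K_t$ has norm at most one on $L^2$. By interpolation,
its norm from $L^{4/3}$ to $L^4$ is at most
$\norm{\mathcal K_t}_{L^\infty}^{1/2}$. Let $\tau_0=\min(\kappa T,R)$, and let
$J$ be any interval of length $\tau_0/\kappa$. The $TT^*$ argument and Young's
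inequality in time give
\begin{equation}\label{eq:TT}
 \frac1{|J|}\int_J\norm{S(t)g}_{L^4}^2\dd t\le\Theta\norm g^2,\qquad
 \Theta=\frac1{\tau_0}\int_{-\tau_0}^{\tau_0}
   \norm{\mathcal K_{\tau/\kappa}}_{L^\infty}^{1/2}\dd\tau .
\end{equation}
Since $|J|\le T$, the interval $[-T,T]$ is covered by $O(T/|J|)$ such intervals.
It remains to bound $\Theta$. For $0\le p<1$, the mean of $\br\tau^{-p}$ over
$|\tau|\le\tau_0$ is $O(\br{\tau_0}^{-p})$.

If $H\le R^{1/2}/8$, then \eqref{eq:kernel2} gives
\[
 \Theta^2\lesssim V/\br{\tau_0}\le V/(1+\kappa T)+RH,\qquad RH\le X^{3/2}.
\]
If $H>R^{1/2}/8$, then \eqref{eq:kernel3} gives
$\Theta^2\lesssim V\br{\tau_0}^{-3/2}+R^2\br{\tau_0}^{-1/2}$. For $\tau_0=R$
this is at most $R^{1/2}H+R^{3/2}\le2X^{3/2}$. For $\tau_0=\kappa T$ the first
term is at most $V/(1+\kappa T)$. The second is the geometric mean of
$V/(1+\kappa T)$ and $R^2/H$, and $R^2/H\le8X^{3/2}$.
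\end{proof}

\subsection{Summation of the blocks}
\begin{lemma}[Averaged $L^4$ bound]\label{lem:L4}
If $\widehat g$ is supported on fast frequencies with $|k|<2N$, then
\[
 \frac1T\int_{-T}^T\norm{S(t)g}_{L^4}^2\dd t\lesssim K(N,1/T)\norm g^2
 \qquad(T>0).
\]
\end{lemma}
\begin{proof}
The axis $k_h=0$ carries $O(N)$ frequencies. On that part,
$\norm{S(t)g}_{L^4}^2\le\norm{S(t)g}_{L^\infty}\norm g\lesssim N^{1/2}\norm g^2$.
Negative heights reduce to positive ones by complex conjugation. Split the
remaining frequencies into the blocks of Lemma~\ref{lem:block}, with dyadic
$R,H\le N$. Since
\[
 V/(1+\kappa T)\le X^3\kappa^{1/5}T^{-4/5},
\]
the triangle inequality in $L^2_tL^4_x$ bounds the square root of the average by
a constant times
\[
 \sum_{R,H\le N}\bigl(X^{3/8}+X^{3/4}\kappa^{1/20}T^{-1/5}\bigr)\norm g .
\]
For each $X$ there are $O(\log2X)$ blocks. On them $\kappa$ equals $H/X$ or
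$(R/X)^2$, so the numbers $\kappa^{1/20}$ have a bounded sum. The whole sum is
$O(N^{3/8}\log2N+N^{3/4}T^{-1/5})\norm g$. Squaring proves the lemma.
\end{proof}

\begin{proposition}[Near-resonant convolution]\label{prop:near}
Let $L\le N$ and $\delta>0$. Fix three signs and put
$\Phi=\pm\omega(k)\pm\omega(l)\pm\omega(n)$. Let $\alpha^1,\alpha^2,\alpha^3$ be
nonnegative sequences supported on fast frequencies of length less than $2L$,
$2N$ and $2N$, respectively. Then
\begin{equation}\label{eq:near}
 \sum_{k+l+n=0}\frac{\delta}{\max(\delta,|\Phi|)}\,
 \alpha^1_k\alpha^2_l\alpha^3_n
 \lesssim(L/N)^{3/8}K(N,\delta)\norm{\alpha^1}\norm{\alpha^2}\norm{\alpha^3}.
\end{equation}
\end{proposition}
\begin{proof}
Let $g_i$ have Fourier coefficients $\alpha^i$, and put $T=1/\delta$. The
function
\[
 \frac1T\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)e^{it\Phi}\dd t
 =\Bigl(\frac{\sin(T\Phi/2)}{T\Phi/2}\Bigr)^2
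\]
is nonnegative, and it is at least $1/2$ when $|\Phi|\le\delta$. Hence
\[
 \sum_{\substack{k+l+n=0\\|\Phi|\le\delta}}\alpha^1_k\alpha^2_l\alpha^3_n
 \le\frac2T\int_{-T}^T\int_\T\prod_{i=1}^3|S(\pm t)g_i|\dd x\dd t
 \lesssim\bigl(K(L,\delta)K(N,\delta)\bigr)^{1/2}\prod_{i=1}^3\norm{\alpha^i}.
\]
The last step uses H\"older's inequality with exponents $4,4,2$ and
Lemma~\ref{lem:L4}. Now $K(L,\delta)\le(L/N)^{3/4}K(N,\delta)$, which gives
\eqref{eq:near} on $|\Phi|\le\delta$. On $2^{\nu-1}\delta<|\Phi|\le2^\nu\delta$,
with $\nu\ge1$, apply the same bound at width $2^\nu\delta$. The resulting
factors $2^{1-\nu}2^{2\nu/5}$ are summable.
\end{proof}

\section{A corrected enstrophy for the full solution}\label{sec:energy}

\subsection{The functional and its differential inequality}
Let $\rho\ge2$ be a power of two, assume $|\Omega|\ge\rho^{20}$, and put
\[
 N_0=\rho^{10},\qquad N_1=\rho^{25/4},\qquad m(r)=\min(r,N_0^{1-s}r^s).
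\]
Thus $m(r)=r$ for $r\le N_0$. The functions $m(r)$, $r/m(r)$ and $m(r)^2/r$ are
nondecreasing. In particular,
\begin{equation}\label{eq:mhigh}
 m(r)\ge\rho^5r^{1/2}\qquad(r\ge N_0).
\end{equation}
We also write $m$ for the Fourier multiplier $m(|k|)$.

Split the slow part of $u$ as $\Pi_0u=v+\theta e_3$, with $v$ horizontal. Both
summands are divergence free. Define
\[
 Wu=m^2(\Pi_Fu+v+\rho^{-2}\theta e_3),\qquad
 Q=\br{Wu,u},\qquad D=\br{Wu,-\Delta u}.
\]
Since $r^s\le m(r)\le N_0^{1-s}r^s$ for $r\ge1$,
\begin{equation}\label{eq:equiv}
 \rho^{-2}\norm u_s^2\le Q\le N_0^{2-2s}\norm u_s^2,\qquad
 \rho^{-2}\norm u_{s+1}^2\le D .
\end{equation}
The force will enter through $F(t)=N_0^{1-s}\norm{f(t)}_{s-1}$.

\begin{proposition}[Corrected enstrophy inequality]\label{prop:energy}
Let $\rho^{-\varepsilon}+\rho^{-1/4}\log\rho\le\eta\le1$. There is a real cubic
polynomial $\cC(u)$ in finitely many Fourier coefficients with the following
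property. Let $u$ be a strong solution on an interval where
\begin{equation}\label{eq:boot}
 \norm u\le\rho^{1-5\varepsilon},\qquad Q\le\eta^2\rho^{10}.
\end{equation}
Then $|\cC(u)|\lesssim\eta Q$ on that interval, and almost everywhere
\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\Bigl(\frac Q2+\cC(u)\Bigr)+D
 \lesssim\bigl(\eta D^{1/2}+\rho^4\norm u_1+F\bigr)\bigl(D^{1/2}+F\bigr).
\end{equation}
The implied constants do not depend on $\eta$, $\rho$ or $\Omega$.
\end{proposition}

We assume these hypotheses throughout the section. Let $\alpha_k=|\widehat u_k|$
for fast $k$, and let $\alpha_k=|\widehat v_k|+\rho^{-1}|\widehat\theta_k|$ for
slow $k$. Replacing $|\widehat u_k|$ by $\alpha_k$ thus costs at most a factor
$\rho$ on a slow mode and nothing on a fast mode. Put
\[
 a_N=\norm\alpha_{\ell^2(A_N)},\qquad d_N=Nm(N)a_N .
\]
Then $\sum_Nm(N)^2a_N^2\lesssim Q$ and $\sum_Nd_N^2\lesssim D$. By
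\eqref{eq:boot},
\begin{equation}\label{eq:envelope}
 a_L\lesssim\rho^{1-5\varepsilon},\qquad
 a_L\lesssim\frac{\eta\rho^5}{m(L)},\qquad
 a_L\lesssim\rho^3L^{-1/2}.
\end{equation}
The third bound follows from the geometric mean of the first two when
$L\le N_0$, and from \eqref{eq:mhigh} otherwise. Because $L/m(L)$ is
nondecreasing, we also have
\begin{equation}\label{eq:sums}
 \sum_{L\le N}L^{3/2}a_L\lesssim\frac{\eta\rho^5N^{3/2}}{m(N)},\qquad
 \sum_{L\le N}La_L\lesssim\frac{\rho^5N\log2N}{m(N)} .
\end{equation}

\subsection{Triads and their coefficients}
Let $b(y,z,w)=\int_\T((y\cdot\nabla)z)\cdot w$, extended trilinearly to complex
fields. It is antisymmetric in $(z,w)$ when $y$ is divergence free. The Coriolis
term vanishes on slow modes, and $W$ is scalar on fast modes. Hence
\begin{equation}\label{eq:raw}
 \tfrac12Q'+D=-b(u,u,Wu)+\br{f,Wu},\qquad |\br{f,Wu}|\le FD^{1/2}.
\end{equation}
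Here $Q$ is absolutely continuous, since $u\in L^2_{\rm loc}H^{s+1}$ and
$\partial_tu\in L^2_{\rm loc}H^{s-1}$.

A \emph{triad} is a triple of modes whose wavevectors $k,l,n$ sum to zero. We
label its modes $1,2,3$ and put
\[
 \Phi=\omega_1+\omega_2+\omega_3,\qquad
 c=\frac16\sum_{\pi\in S_3}b(\psi_{\pi(1)},\psi_{\pi(2)},W\psi_{\pi(3)}).
\]
Then $b(u,u,Wu)=\sum c\,u_1u_2u_3$, summed over all triads. In such sums
$u_1,u_2,u_3$ denote the amplitudes of the three modes. We call the sum over a
set of triads the \emph{flux} of that set.

A triad has \emph{type} $(L,N)$ if its shortest wavevector has length in
$[L,2L)$ and its longest has length in $[N,2N)$. One wavevector then lies in
$A_L$ and the other two lie in $A_N$. It is \emph{low} if $N<N_0$, that is, if
all three lengths are less than $N_0$. It is \emph{slow}, \emph{mixed} or
\emph{fast} if it has zero, two or three fast modes. These are the only
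possibilities, because the heights sum to zero. The fast modes of a mixed triad
have opposite heights $\pm h$. All these classes, as well as $c$ and $\Phi$, are
invariant under permutations.

\begin{lemma}[Interaction coefficients]\label{lem:coef}
Consider a triad of type $(L,N)$.
\begin{enumerate}
\item[(a)] In all cases $|c|\lesssim Nm(N)^2$.
\item[(b)] If it is low and fast, then $|c|\lesssim LN^2$.
\item[(c)] If it is low and mixed, then $|c|\lesssim N^4|\Phi|/|h|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from the definition.

For (b), pair the two terms in which mode $1$ is the transporting field. Their
sum is $b(\psi_1,\psi_2,\psi_3)(|n|^2-|l|^2)$. Since
$\psi_1\cdot l=-\psi_1\cdot n$, the first factor is at most $\min(|l|,|n|)$ in
modulus. The second is at most $4N|k|$. Whichever wavevector is shortest,
$|k|\min(|l|,|n|)\lesssim LN$. The other two pairs are treated in the same way.

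For (c), let mode $1$ be slow and let mode $2$ have height $h$. Then
\[
 \Phi=\frac h{\lambda_2}-\frac h{\lambda_3},\qquad
 |\lambda_2-\lambda_3|\le4N^2|\Phi|/|h| .
\]
The identity
$(\psi_2\cdot\nabla)\psi_3+(\psi_3\cdot\nabla)\psi_2
=\nabla(\psi_2\cdot\psi_3)+(\lambda_2-\lambda_3)\psi_2\times\psi_3$
shows that, for divergence-free $w$,
\begin{equation}\label{eq:null}
 |b(\psi_2,\psi_3,w)+b(\psi_3,\psi_2,w)|\le|\lambda_2-\lambda_3|\,\norm w .
\end{equation}
Let $b_i$ be the sum of the two values of $b$ on the triad that have $\psi_i$ in
the last slot. Antisymmetry gives $b_1+b_2+b_3=0$. Since
$W\psi_i=\lambda_i^2\psi_i$ for $i=2,3$,
\[
 6c=\bigl[b(\psi_2,\psi_3,W\psi_1)+b(\psi_3,\psi_2,W\psi_1)\bigr]
   -\lambda_2^2b_1+(\lambda_3^2-\lambda_2^2)b_3 .
\]
Apply \eqref{eq:null} to the first two terms and use $|b_3|\lesssim N$ in the
third. Each term is $O(N^2|\lambda_2-\lambda_3|)$.
\end{proof}

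By part (a) and Lemma~\ref{lem:conv}, the full flux converges absolutely when
$u\in H^{s+1}$. We may therefore split it by classes at almost every time.

\subsection{The cubic correction and its source}
For $N<N_0$ choose the resonance width
\[
 \delta_N=(N/N_0)^{3/2},\qquad\text{so that}\qquad
 |\Omega|\delta_N\ge\rho^5N^{3/2}.
\]
Let $\mathcal S_F$ be the set of low fast triads with $|\Phi|>\delta_N$. Let
$\mathcal S_M$ be the set of mixed triads with $N\le N_1$ and $\Phi\ne0$. Both
sets are finite. For $*\in\{F,M\}$ define the symmetric trilinear form
\[
 \cC_*(y,z,w)=\sum_{\mathcal S_*}\frac c{i\Omega\Phi}\,y_1z_2w_3,
\]
and put $\cC(u)=\operatorname{Re}(\cC_F+\cC_M)(u,u,u)$. By \eqref{eq:modes},
\begin{equation}\label{eq:cancel}
 \frac{\mathrm d}{\mathrm dt}\cC_*(u,u,u)
 =\sum_{\mathcal S_*}c\,u_1u_2u_3+3\,\cC_*(G,u,u).
\end{equation}
The first term cancels the flux of $\mathcal S_*$ in \eqref{eq:raw}. To estimate
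the second, we measure $G$ by
\[
 |G|_F=\rho^{-5}\Bigl(\sum_{N<N_0}N\norm{P_N\Pi_FG}^2\Bigr)^{1/2},\qquad
 |G|_M=\rho^{-29/4}\max_{N\le N_1}\sup_hN\norm{P_N\Pi_hG}.
\]

\begin{lemma}[Source bounds]\label{lem:source}
We have $|G|_F+|G|_M\lesssim D^{1/2}+F$.
\end{lemma}
\begin{proof}
Let $N<N_0$. Then $\norm{P_N\Pi_F\Delta u}\lesssim d_N$ and
$\norm{P_N\Delta u}\lesssim\rho d_N$. Also
$\sum_{N<N_0}\norm{P_Nf}^2\lesssim F^2$. Since $N_0^{1/2}=\rho^5$ and
$\rho N_1=\rho^{29/4}$, the terms $\Delta u$ and $f$ obey the claimed bound.

For the nonlinear term, use
$|\widehat B_n|\le|n|\sum_{k+l=n}|\widehat u_k||\widehat u_l|$. Let $n\in A_N$,
assume by symmetry that $|k|\le|l|$, and let $L'\le|l|<2L'$. Then $L'\ge N/4$.
If $L'\le2N$, then $k\in A_L$ for some $L\le2N$. If $L'\ge4N$, then $k$ and $l$
both lie in $A_{L'}$. Accordingly, put
\[
 \Sigma_p=\sum_{N/4\le L'\le2N}a_{L'}\sum_{L\le2N}L^pa_L
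   +N^p\sum_{L'\ge4N}a_{L'}^2 .
\]
A fast output has either two fast inputs or exactly one slow input. The planar
case of Lemma~\ref{lem:conv} applies when an input is slow, and also when the
output has a prescribed height. By duality,
\begin{equation}\label{eq:B}
 \norm{P_N\Pi_FB}\lesssim N(\Sigma_{3/2}+\rho\Sigma_1),\qquad
 \norm{P_N\Pi_hB}\lesssim N\rho^2\Sigma_1 .
\end{equation}

Set $d_N^*=\sum_{L'\ge N/4}(N/L')d_{L'}$. Young's inequality gives
$\sum_N(d_N^*)^2\lesssim D$. Since $m(L')\ge N/4$ in this sum, we have
$\sum_{L'\ge N/4}a_{L'}\lesssim N^{-2}d_N^*$. Therefore
\[
 \Sigma_p\lesssim N^{-2}d_N^*
 \Bigl(\sum_{L\le2N}L^pa_L+N^p\sup_{L\ge N}a_L\Bigr).
\]
By \eqref{eq:envelope} and \eqref{eq:sums},
\[
 \Sigma_{3/2}\lesssim\rho^5N^{-3/2}d_N^*,\qquad
 \Sigma_1\lesssim N^{-2}d_N^*\min(\rho^3N^{1/2},\rho^5\log\rho).
\]
Inserting these bounds in \eqref{eq:B} gives
$N^{1/2}\norm{P_N\Pi_FB}\lesssim\rho^5d_N^*$ and
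$N\norm{P_N\Pi_hB}\lesssim\rho^7(\log\rho)d_N^*$. As $7<29/4$, the lemma
follows.
\end{proof}

\subsection{Low fast triads}
\begin{lemma}[Fast interactions]\label{lem:fast}
Put $Y=\eta D^{1/2}+\rho^4\norm u_1$. The flux of the low fast triads outside
$\mathcal S_F$ is $O(YD^{1/2})$. Moreover,
\[
 |\cC_F(G,u,u)|\lesssim Y|G|_F,\qquad |\cC_F(u,u,u)|\lesssim\eta Q .
\]
\end{lemma}
\begin{proof}
All sums in this proof are over $L\le N<N_0$, where $d_N=N^2a_N$. Put
\[
 K_N=K(N,\delta_N)=N^{3/4+\varepsilon}+N^{3/2}(N/N_0)^{3/5},\qquad
 \Gamma_N=\eta+\rho^{1-5\varepsilon}N^{-1/4+\varepsilon}.
\]
We use $La_L\lesssim N\rho^{1-5\varepsilon}$ with the first term of $K_N$, and
$La_L\lesssim\eta N_0^{1/2}$ with the second. Since $3/5>1/2$, this gives
\begin{equation}\label{eq:key}
 K_NLa_L\lesssim N^2\Gamma_N .
\end{equation}
For $N\ge\rho^4$ we have $\Gamma_N\le\eta+\rho^{-\varepsilon}\le2\eta$. For
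$N<\rho^4$ we have
$\rho^{1-5\varepsilon}N^{-1/4+\varepsilon}d_N\le\rho^4Na_N$. Hence
\begin{equation}\label{eq:Y}
 \Bigl(\sum_N\Gamma_N^2d_N^2\Bigr)^{1/2}\lesssim Y .
\end{equation}

By Lemma~\ref{lem:coef}(b), Proposition~\ref{prop:near} and \eqref{eq:key}, the
triads with $|\Phi|\le\delta_N$ have flux at most a constant times
\[
 \sum_{L,N}LN^2(L/N)^{3/8}K_Na_La_N^2\lesssim\sum_N\Gamma_Nd_N^2
 \lesssim YD^{1/2}.
\]

On $\mathcal S_F$, write
$|\Omega\Phi|^{-1}=(|\Omega|\delta_N)^{-1}\delta_N/|\Phi|$. The same estimates
then apply with the additional factor $\rho^{-5}N^{-3/2}$. Thus
\[
 |\cC_F(u,u,u)|\lesssim\sum_N\rho^{-5}N^{1/2}\Gamma_N\,N^2a_N^2
 \lesssim(\eta+\rho^{-3/2+5\varepsilon})Q\lesssim\eta Q .
\]

Finally, let $g_N=\rho^{-5}N^{1/2}\norm{P_N\Pi_FG}$, so that $\norm g=|G|_F$.
The source occupies either the shortest mode or one of the other two. Therefore
\begin{align*}
 |\cC_F(G,u,u)|
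 &\lesssim\sum_{L,N}LN^{1/2}(L/N)^{3/8}K_N
   \bigl(L^{-1/2}g_La_N^2+N^{-1/2}g_Na_La_N\bigr)\\
 &\lesssim\sum_{L,N}\bigl((L/N)^{7/8}g_L+(L/N)^{3/8}g_N\bigr)\Gamma_Nd_N .
\end{align*}
For the first term we used \eqref{eq:key} with $L=N$, and for the second we used
it as written. Young's inequality and \eqref{eq:Y} bound the last sum by a
constant times $Y|G|_F$.
\end{proof}

\subsection{Mixed triads}
\begin{lemma}[Mixed interactions]\label{lem:mixed}
The flux of the mixed triads outside $\mathcal S_M$ is $O(\eta D)$. Moreover,
\[
 |\cC_M(G,u,u)|\lesssim\eta D^{1/2}|G|_M,\qquad
 |\cC_M(u,u,u)|\lesssim\eta Q .
\]
\end{lemma}
\begin{proof}
Each mixed triad has exactly one slow mode. Thus Lemma~\ref{lem:conv} applies
with $p=1$, and passing to the amplitudes $\alpha$ costs at most one factor
$\rho$.

If $N\le N_1$ and $\Phi=0$, then $c=0$ by Lemma~\ref{lem:coef}(c). By
Lemma~\ref{lem:coef}(a) and \eqref{eq:sums}, the flux from $N>N_1$ is at most a
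constant times
\[
 \rho\sum_{N>N_1}Nm(N)^2a_N^2\sum_{L\le N}La_L
 \lesssim\sum_{N>N_1}\frac{\rho^6\log2N}{m(N)}\,d_N^2 .
\]
Here $m(N)\ge(NN_1)^{1/2}$, so the fraction is $O(\rho^{-1/4}\log\rho)$. This
proves the first assertion.

On $\mathcal S_M$, Lemma~\ref{lem:coef}(c) gives
$|c/(\Omega\Phi)|\lesssim\rho^{-20}N^4/|h|$. Since $|h|\ge1$ and
$La_L\lesssim\rho^5$,
\[
 |\cC_M(u,u,u)|\lesssim\rho^{-19}\sum_{L\le N\le N_1}N^4La_La_N^2
 \lesssim\rho^{-14}N_1^2(\log\rho)Q=\rho^{-3/2}(\log\rho)Q .
\]

If $G$ occupies a fast mode, we attach the factor $1/|h|$ to it. Because
$\sum_{h\ne0}h^{-2}\lesssim1$, the sequence $|\widehat G_k|/|k_3|$ on the fast
part of $A_L$ has norm $O(\rho^{29/4}|G|_M/L)$ for each $L\le N_1$. If $G$
occupies the slow mode, the same bound holds for $|\widehat G_k|$ on the slow
part of $A_L$, and we discard $1/|h|$. In both cases,
\begin{align*}
 |\cC_M(G,u,u)|
 &\lesssim\rho^{-19+29/4}|G|_M\sum_{L\le N\le N_1}
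   N^4L\Bigl(\frac{a_N^2}L+\frac{a_La_N}N\Bigr)\\
 &\lesssim\rho^{-14+29/4}(\log\rho)|G|_M\sum_{N\le N_1}Nd_N
 \lesssim\rho^{-1/2}(\log\rho)|G|_MD^{1/2}.
\end{align*}
The assumption on $\eta$ completes the proof.
\end{proof}

\subsection{Slow triads and the viscous range}
\begin{lemma}[Remaining interactions]\label{lem:rest}
The slow triads and the fast triads with $N\ge N_0$ have total flux
$O(\eta D+\rho^4\norm u_1D^{1/2})$.
\end{lemma}
\begin{proof}
The flux of all slow triads equals
\begin{equation}\label{eq:slow}
 b(v,v,m^2v)+\rho^{-2}b(v,\theta e_3,m^2\theta e_3).
\end{equation}
Let $v_<$ and $\theta_<$ be the parts of $v$ and $\theta$ with $|k|<N_0$. The
low part of the first term is $b(v_<,v_<,-\Delta v_<)$, which vanishes by the
two-dimensional enstrophy identity. After integration by parts, the low part of
the second term is
\[
 \rho^{-2}\sum_{i,j=1}^2\int_\T
 \partial_j(v_<)_i\,\partial_i\theta_<\,\partial_j\theta_< .
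\]
By Ladyzhenskaya's inequality in two dimensions, this is at most a constant
times
\[
 \rho^{-2}\norm{v_<}_1\norm{\theta_<}_1\norm{\theta_<}_2
 \le\rho^{-2}\cdot\rho^5\cdot\norm u_1\cdot\rho D^{1/2}
 =\rho^4\norm u_1D^{1/2}.
\]

Now let $N\ge N_0$. In \eqref{eq:slow}, the weight $\rho^{-2}$ compensates for
the two factors $\theta$. Each Fourier term is therefore
$O(Nm(N)^2\alpha_k\alpha_l\alpha_n)$. Fast triads obey the same bound by
Lemma~\ref{lem:coef}(a). Lemma~\ref{lem:conv}, \eqref{eq:sums} and
\eqref{eq:mhigh} bound the sum of these terms by a constant times
\[
 \sum_{N\ge N_0}Nm(N)^2a_N^2\sum_{L\le N}L^{3/2}a_L
 \lesssim\sum_{N\ge N_0}\frac{\eta\rho^5N^{1/2}}{m(N)}\,d_N^2\lesssim\eta D .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Add the real parts of the two identities \eqref{eq:cancel} to \eqref{eq:raw}.
The fluxes of $\mathcal S_F$ and $\mathcal S_M$ cancel. Every other triad is
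covered by one of Lemmas~\ref{lem:fast}, \ref{lem:mixed} and~\ref{lem:rest}, so
the remaining flux is $O(YD^{1/2})$. By Lemmas~\ref{lem:source}, \ref{lem:fast}
and~\ref{lem:mixed}, the two terms containing $G$ are $O(Y(D^{1/2}+F))$. The
force term in \eqref{eq:raw} is at most $FD^{1/2}$. This proves
\eqref{eq:energy}. The bound on $\cC(u)$ is contained in Lemmas~\ref{lem:fast}
and~\ref{lem:mixed}.
\end{proof}

\section{The global step}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $E\le M$, since $[u_0,f]_0\le M$.

\emph{Choice of parameters.}
Choose $\varepsilon\in(0,1/10]$ with $20/(1-5\varepsilon)\le\gamma$. Next fix
$\eta\in(0,1]$ so small that Proposition~\ref{prop:energy} and Young's
inequality give
\begin{equation}\label{eq:closed}
 |\cC(u)|\le\frac Q4,\qquad
 \frac{\mathrm d}{\mathrm dt}\Bigl(\frac Q2+\cC(u)\Bigr)+\frac D2
 \lesssim\rho^8\norm u_1^2+F^2
\end{equation}
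under the hypotheses of that proposition. Choose $\rho_0\ge2$ such that
$\rho^{-\varepsilon}+\rho^{-1/4}\log\rho\le\eta$ for all $\rho\ge\rho_0$. Let
$C_1\ge2$ be a constant to be fixed below, and let $\rho$ be the least power of
two satisfying
\begin{equation}\label{eq:rho}
 \rho\ge\rho_0,\qquad \rho^{1-5\varepsilon}\ge C_1E,\qquad
 \rho^{10s-5}\ge C_1M .
\end{equation}
If the constant in \eqref{eq:rate} is large enough in terms of $\rho_0$ and
$C_1$, then $\rho^{20}\le\cR\le|\Omega|$. By \eqref{eq:kinetic}, the first
condition in \eqref{eq:boot} holds on all of $[0,T^*)$.

\emph{A starting time.}
Fix $t_1<T^*$. If $t_1\le2$, put $t_0=0$. Otherwise \eqref{eq:kinetic} provides
$t_0\in[t_1-2,t_1-1]$ with $\norm{u(t_0)}_1\le2E$. Since $s\le1$, in both cases
$\norm{u(t_0)}_s\le2M$. By \eqref{eq:rho},
\[
 N_0^{2-2s}M^2\le C_1^{-2}\rho^{10},\qquad \rho^8E^2\le C_1^{-2}\rho^{10}.
\]
In particular, \eqref{eq:equiv} gives $Q(t_0)\le4C_1^{-2}\rho^{10}$.

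\emph{Continuation.}
Suppose that $Q\le\eta^2\rho^{10}$ on $[t_0,t]$, where $t\le t_1$. This interval
has length at most two. Integrating \eqref{eq:closed} and using
\eqref{eq:kinetic}, we find
\[
 Q(t)+\int_{t_0}^tD\le C_2\bigl(N_0^{2-2s}M^2+\rho^8E^2\bigr)
 \le2C_2C_1^{-2}\rho^{10},
\]
with $C_2\ge2$ independent of $C_1$ and $\rho$. Fix $C_1$ so that
$2C_2C_1^{-2}\le\eta^2/2$. The assumed bound on $Q$ then holds strictly at $t_0$
and is strictly improved for as long as it holds. By continuity,
\[
 Q(t_1)+\int_{t_0}^{t_1}D\le\tfrac12\eta^2\rho^{10}.
\]
By \eqref{eq:equiv}, both $\norm{u(t_1)}_s^2$ and the integral of
$\norm u_{s+1}^2$ over $[\max(0,t_1-1),t_1]$ are at most $\rho^{12}/2$. Since
$t_1<T^*$ was arbitrary, Lemma~\ref{lem:local} gives $T^*=\infty$. The stated
bound follows from $\rho^{12}\le\cR^{3/5}$.
\end{proof}

\section{Singular solutions and the matching lower bound}\label{sec:lower}
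We use the following part of \cite[Theorem~1.1]{OpenAI}, at viscosity one. Lei
and Ren~\cite{LeiRen} give a simplified proof of blowup with smooth forcing.

\begin{theorem}[Forced blowup without rotation~\cite{OpenAI}]\label{thm:external}
There are a force $g\in C_c^\infty((0,\infty)\times\R^3)$, a compact set
$\mathcal B\subset\R^3$, and smooth fields $U,P$ on $[0,1)\times\R^3$ such that
\[
 \partial_tU+(U\cdot\nabla)U-\Delta U+\nabla P=g,\qquad
 \nabla\cdot U=0,\qquad U(0)=0 .
\]
The fields $U(t)$ and $P(t)$ are supported in $\mathcal B$ for all $t<1$, and
$\limsup_{t\uparrow1}\norm{U(t)}_{L^\infty}=\infty$.
\end{theorem}

We place this solution inside a vortex whose core turns against the frame. Seen
from a nonrotating frame, the core is at rest.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1 (unit rotation on $\R^3$).}
Enlarge $\mathcal B$ to a closed ball centred at the origin. Write
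$Jx=e_3\times x$ and $O_t=e^{tJ/2}$. Put
\[
 \widetilde U(t,x)=O_t^{-1}U(t,O_tx),\quad
 \widetilde P(t,x)=P(t,O_tx),\quad
 \widetilde g(t,x)=O_t^{-1}g(t,O_tx).
\]
The first two fields are supported in $\mathcal B$. The chain rule gives
\begin{equation}\label{eq:frame}
 \partial_t\widetilde U+\tfrac12J\widetilde U
 -\tfrac12(Jx\cdot\nabla)\widetilde U
 +(\widetilde U\cdot\nabla)\widetilde U-\Delta\widetilde U
 +\nabla\widetilde P=\widetilde g .
\end{equation}
Choose $\chi_0\in C_c^\infty(\R^3)$ equal to one near $\mathcal B$, and put
$Z=\curl(\tfrac14\chi_0(x)(x_1^2+x_2^2)e_3)$. Near $\mathcal B$ we have
$Z=-\frac12Jx$. Hence, on all of $\R^3$,
\[
 (Z\cdot\nabla)\widetilde U+(\widetilde U\cdot\nabla)Z+J\widetilde U
 =\tfrac12J\widetilde U-\tfrac12(Jx\cdot\nabla)\widetilde U .
\]
By \eqref{eq:frame}, the divergence-free field $w=\widetilde U+Z$ satisfies
$w(0)=Z$ and
\[
 \partial_tw+(w\cdot\nabla)w+Jw-\Delta w+\nabla\widetilde P
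 =\widetilde g+(Z\cdot\nabla)Z+JZ-\Delta Z\qquad(0\le t<1).
\]
The right side is smooth for all $t\ge0$ and has fixed compact support in space.
Multiply it by a smooth function of time that equals one on $[0,1]$ and vanishes
for $t\ge2$. Call the result $g_*$.

\emph{Step 2 (concentration in the box).}
Let $\lambda=\Omega^{1/2}$. For large $\Omega$, the fields
$\lambda w(\lambda^2t,\lambda x)$ and $\lambda^3g_*(\lambda^2t,\lambda x)$ are
supported inside one period cell. Let $u$ be the periodization of the first, and
let $f$ be $\PP$ applied to the periodization of the second. A compactly
supported divergence-free field has integral zero, so $u=\PP u$. Thus $u$ is a
smooth solution of \eqref{eq:main} on $[0,1/\Omega)$, and it is unbounded on
that interval. Its datum and force are smooth. By the uniqueness and smoothness
assertions of Lemma~\ref{lem:local}, $T^*\le1/\Omega$.

\emph{Step 3 (the norms).}
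The Fourier transforms of $Z$ and $g_*(t)$ decay rapidly, uniformly in $t$.
Hence
\[
 |\widehat u_k(0)|\lesssim\lambda^{-2}(1+|k|/\lambda)^{-4},\qquad
 |\widehat f_k(t)|\lesssim(1+|k|/\lambda)^{-4},
\]
and $f(t)=0$ for $t\ge2\lambda^{-2}$. Summation over $k\ne0$ gives
$\norm{u_0}_\sigma^2\lesssim\lambda^{2\sigma-1}$ and
$\norm{f(t)}_{\sigma-1}^2\lesssim\lambda^{2\sigma+1}$, uniformly for
$0\le\sigma\le1$. Therefore $[u_0,f]_\sigma^2\lesssim\lambda^{2\sigma-1}$, as
claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (b), the condition on $\beta$ allows us to choose $\gamma>20$ with
$\beta\gamma\le4/(2s-1)$. The upper bound then follows from
Theorem~\ref{thm:upper}. For the lower bound, let $C$ be the constant of
Theorem~\ref{thm:lower} and take $\Omega=(M/C)^{4/(2s-1)}$. When $M$ is large,
that theorem gives a solution of finite lifespan with
\[
 [u_0,f]_s\le M,\qquad [u_0,f]_0\le C\Omega^{-1/4}\le1\le E .
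\]
Thus $\Omega_s(M,E)\ge(M/C)^{4/(2s-1)}$. If $s<3/5$, then $\beta=1$ is allowed,
and (a) is the case $E=M$ of (b).
\end{proof}

\section{Conclusion}
In the ranges of Theorem~\ref{thm:sharp}, the rotation rate needed for global
regularity is of order $M^{4/(2s-1)}$ in every rectangular box. The exponent is
set by concentration at the length $|\Omega|^{-1/2}$, where rotation and
viscosity balance. Resonances and the vertically averaged flow contribute only
the term $E^\gamma$ in \eqref{eq:rate}. The restriction $\gamma>20$ comes from
our estimates, and we have no reason to regard it as optimal. Two questions
remain open: the order of $\Omega_s(M)$ for $s\ge3/5$ without a restriction on
the energy, and whether any rotation is needed when $f=0$.

\end{document}
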